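\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\D{{\Delta}}
\def\CF{{\cal F}}
\def\CG{{\cal G}}
\def\CO{{\cal O}}
\def\CR{{\cal R}}
\def\CE{{\cal E}}
\def\CN{{\cal N}}

\begin{document}

\title{Condensates and the Stationarity of Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the entanglement entropy of a sphere can depart from its UV value when a $d$-dimensional CFT is perturbed by an operator of dimension $\D<(d+2)/2$. If $t$ is the dimensionless coupling and $\delta S\sim|t|^\kappa$, then $\frac{d-2}{d-\D}\le\kappa\le2\min(1,\frac{\D}{d-\D})$ in any unitary relativistic theory, and holographic flows fill this interval. The exponent that Nishioka's conjecture takes to be universal is only its upper end. The entropy is never stationary for $\D\le d/3$, always stationary for $\D>2$, and can be either in between. The ordered phases of the Ising and $O(2)$ models are counterexamples to the conjectured stationarity. For a free massive scalar in three dimensions we obtain $\CF=\CF_{\rm UV}-\frac16(mR)^2+(\frac\pi6-\frac2{3\pi})(mR)^3+\cdots$.
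\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement entropy $S(R)$ of a sphere of radius $R$ orders quantum field theories along renormalization group flows. Strong subadditivity makes $c_E=3RS'$ decrease in two dimensions \cite{CH04}, and it does the same for the renormalized entanglement entropy $\CF=RS'-S$ in three \cite{LM,CH12}. Zamolodchikov's $c$-function \cite{Zam} has the further property of being stationary at fixed points. Whether the entropic functions share it was asked in \cite{KNPS}, where $\CF$ was found numerically to be non-stationary for a free massive scalar.

To state the question in general, perturb a CFT by a scalar primary of dimension $\D$,
\begin{align}
I=I_{\rm CFT}+\lambda\int d^dx\,\CO(x)\ ,\qquad t=\lambda R^{d-\D}\ ,
\end{align}
and let $\delta S$ be the change of the entropy. We fix $\lambda$ and send $R$ to zero. The entropy is called \emph{stationary} if $\delta S=o(t)$. It is called \emph{perturbative} if $\delta S=O(t^2)$, as it must be if it is a power series in $t$ with no linear term. We also use
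\begin{align}
\CG(R)=R\,\delta S'(R)-(d-2)\,\delta S(R)\ ,
\end{align}
which is insensitive to area terms. It equals $\delta c_E/3$ for $d=2$ and $\CF-\CF_{\rm UV}$ for $d=3$.

From gravity coupled to one scalar field, Nishioka \cite{N} found three sectors. The entropy is stationary and perturbative for $\D>d/2$, stationary but not perturbative for $d/3<\D\le d/2$, and neither for $\D\le d/3$. He conjectured that the same holds in every Poincar\'e invariant theory.

Later work computed individual terms of the small-$R$ expansion. The role of infrared divergences and surface terms for the free scalar was explained in \cite{LLPS}. The $t^2$ term agrees with holography in any CFT \cite{Faulkner}. An expectation value contributes a term $\langle\CO\rangle^2R^{2\D}$, found in holography \cite{CGM} and in conformal perturbation theory \cite{Speranza,SU,BIL}. These results support the conjecture, but they take the expectation values as given and do not bound the terms left out. Separately, Casini, Test\'e and Torroba expressed $-\delta S$ as a relative entropy on a light cone \cite{CTT1,CTT2,CTT3}.

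In this paper we use that relation to bound $\delta S$ from both sides without expanding the entropy. The upper bound on $|\delta S|$ is a short consequence of the inequality of \cite{CTT3}. The lower bound is the main step. It promotes the perturbative term $\langle\CO\rangle^2R^{2\D}$, with its exact coefficient, to an inequality valid for any sufficiently light condensate.

The arguments are at the usual level of continuum field theory. They rest on three standard inputs, which are listed in section \ref{sec:bounds} and are not theorems of constructive field theory. We assume throughout that
\begin{align}\label{window}
\frac{d-2}2<\D<\frac{d+2}2\ .
\end{align}
For larger $\D$ the difference $\delta S$ is UV divergent, and we have nothing to add to \cite{Faulkner}.

Section \ref{sec:free} treats the free massive scalar analytically. Section \ref{sec:bounds} derives the bounds and applies them to ordered phases. Section \ref{sec:holo} shows holographically that they cannot be improved. Two appendices contain the technical steps.

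Our main result is that, for small $t$ and some positive constants $C_1,C_2$,
\begin{align}\label{main}
C_1|t|^{\kappa_+}\le-\delta S\le C_2|t|^{\kappa_-}\ ,\qquad
\kappa_-=\frac{d-2}{d-\D}\ ,\quad \kappa_+=2\min\Big(1,\frac{\D}{d-\D}\Big)\ .
\end{align}
At $\D=d/2$ the left side can be replaced by $C_1t^2\log^2|t|$. For $\D\ne d/2$, every exponent in $(\kappa_-,\kappa_+]$ is realized. This decides the conjecture in the range \eqref{window}:
\begin{itemize}
\item For $\D\le d/3$ the entropy is never stationary, and for $\D\le d/2$ it is never perturbative. These parts of the conjecture are true.
\item For $\D>2$ the entropy is always stationary. For each $\D\neq d/2$ with $d/3<\D<2$, both behaviors occur. The threshold for guaranteed stationarity is therefore $2$, and not $d/3$.
\item For each $\D>d/2$ there are flows whose entropy is not perturbative.
\end{itemize}
The same statements hold for $\CG$. For $d>2$, the first of them is then established for UV fixed points without free fields.

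\section{Analytic calculation for free massive scalar in three dimensions}\label{sec:free}

The numerical estimate of \cite{N} for a free scalar of mass $m$ is $\CF\approx\CF_{\rm UV}-0.133\,(mR)^2$. Here we compute the expansion through third order, term by term. We set $R=1$ until the end.

Let $X$ and $P$ be the equal-time correlators of $\phi$ and of its momentum $\Pi$ on the disk. Each eigenvalue $c$ of $\sqrt{XP}$ contributes to the entropy \cite{CHrev}
\begin{align}
(c+\tfrac12)\log(c+\tfrac12)-(c-\tfrac12)\log(c-\tfrac12)=\frac12\int_0^1dy\,\log\frac{4c^2-y^2}{1-y^2}\ .
\end{align}
For operators $Y$ linear in $\phi$ and $\Pi$, the Hermitian form $\frac12\langle\{Y^\dagger,Y\}\rangle+\frac y2\langle[Y^\dagger,Y]\rangle$ has determinant $\det(XP-y^2/4)$. Let $M_\nu$ be this form in the massless theory at $y=\tanh\pi\nu$. The commutator does not depend on $m$, so
\begin{align}\label{trlog}
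\delta S=\frac12\int_0^\infty\frac{\pi\,d\nu}{\cosh^2\pi\nu}\,{\rm Tr}\log\left(1+M_\nu^{-1}\delta G\right)\ ,
\end{align}
where $\delta G$ consists of
\begin{align}
\delta X=-\frac m{4\pi}+\frac{m^2|x-x'|}{8\pi}+O(m^3)\ ,\qquad \delta P=\frac{m^2}{8\pi|x-x'|}+O(m^3)\ .
\end{align}
Write $\delta G_n$ for the part of order $m^n$. Through $m^3$, three kinds of terms occur in \eqref{trlog}.

The terms linear in $\delta G$ give the change of the massless modular Hamiltonian \cite{LLPS,LoMo},
\begin{align}
K=\frac\pi2\int_{r<1}d^2x\left[(1-r^2)\left(\Pi^2+(\nabla\phi)^2\right)+\phi^2\right]\ .
\end{align}
Convergent momentum integrals give $\delta\langle\phi^2\rangle=-m/4\pi$ and $\delta\langle\Pi^2+(\nabla\phi)^2\rangle=m^3/12\pi$. Hence
\begin{align}\label{lin}
\delta\langle K\rangle=-\frac{\pi m}8+\frac{\pi m^3}{48}\ .
\end{align}

Next come the higher powers of $\delta G_1=-m\,e\otimes e$. Here $e(Y)$ is the value of $Y$ on the constant solution $\sqrt{4\pi}\,\phi=1$. We need the operator $Y_\nu=M_\nu^{-1}e$, which is rotationally symmetric. A symmetric solution of the wave equation in the causal diamond is determined by its values on the axis, so $Y_\nu$ can be sought among fields smeared along the axis.

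The field $\sqrt{4\pi}\,\phi$ has unit normalization and dimension $1/2$. In the notation of appendix \ref{app:axis}, $h(k)=1/\cosh(k/2)$ and
\begin{align}
M_\nu(Y)=\int\frac{dk}{2\pi}\,h\,|\hat g|^2\,\frac{\cosh(k/2+\pi\nu)}{\cosh\pi\nu}\ ,\qquad e(Y)=\int\frac{dk}{2\pi}\,h\,\hat g\ .
\end{align}
Thus $Y_\nu$ has $\hat g=\cosh\pi\nu/\cosh(k/2+\pi\nu)$. With time $x^0$ measured from the plane of the disk,
\begin{align}
Y_\nu=\cosh\pi\nu\int d\tau\,\frac{e^{2\pi i\nu\tau}}{\cosh^2\pi\tau}\,\sqrt{4\pi}\,\phi(x^0=\tanh\pi\tau)\ ,\qquad e(Y_\nu)=2\nu\coth\pi\nu\ .
\end{align}
Since $\delta G_1$ has rank one, its trace logarithm is $\log(1-2m\nu\coth\pi\nu)$. Using $\int_0^\infty\nu^2d\nu/\sinh^2\pi\nu=1/6\pi$, the quadratic and cubic terms contribute
\begin{align}\label{rank}
-m^2\int_0^\infty\frac{\pi\nu^2\,d\nu}{\sinh^2\pi\nu}-\frac{4m^3}3\int_0^\infty\frac{\pi\nu^3\cosh\pi\nu\,d\nu}{\sinh^3\pi\nu}=-\frac{m^2}6-\frac{m^3}{3\pi}\ .
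\end{align}

The last term is $-{\rm Tr}\,(M_\nu^{-1}\delta G_1M_\nu^{-1}\delta G_2)=m\,\delta G_2(Y_\nu^\dagger,Y_\nu)$. In momentum space $\delta G_2$ has $\delta X=-m^2/4p^3$ and $\delta P=m^2/4p$. Evolving these data with the massless equation gives, on the axis,
\begin{align}
4\pi\,\delta G_2(x^0,y^0)=\frac{m^2}2\int_0^\infty\frac{dp}{p^2}\left[1-\cos p(x^0+y^0)\right]=\frac{\pi m^2}4\,|x^0+y^0|\ .
\end{align}
The subtraction at $p=0$ is fixed by the vanishing of the $m^2$ term of $\delta X$ at $x=x'$. In \eqref{trlog} the factors of $\cosh\pi\nu$ cancel, and the $\nu$ integral gives $\frac12\delta(\tau-\tau')$. This leaves
\begin{align}\label{cross}
\frac{\pi^2m^3}8\int d\tau\,\frac{|\tanh\pi\tau|}{\cosh^4\pi\tau}=\frac{\pi m^3}{16}\ .
\end{align}

Adding \eqref{lin}, \eqref{rank} and \eqref{cross} and restoring $R$, we find
\begin{align}
\delta S&=-\frac\pi8\,mR-\frac16(mR)^2+\Big(\frac\pi{12}-\frac1{3\pi}\Big)(mR)^3+\cdots\ ,\label{freeS}\\
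\CF&=\CF_{\rm UV}-\frac16(mR)^2+\Big(\frac\pi6-\frac2{3\pi}\Big)(mR)^3+\cdots\ .\label{freeF}
\end{align}
The slope at the fixed point is $-1/6$. It agrees with what the perturbative formula of \cite{Speranza,SU} gives when the exact $\langle\phi^2\rangle$ is inserted.

The cubic term is large enough to explain the difference from the numerical value. The local slope is $-d\CF/d(mR)^2\approx0.167-0.467\,mR$, which equals $0.133$ at $mR\approx0.07$. The smallest value of $mR$ used in \cite{N} is about $0.06$.

\section{Non-perturbative view of the relevant perturbation}\label{sec:bounds}

We now consider any unitary Poincar\'e invariant ground state of the perturbed theory. Scalar primaries are normalized to have two-point function $|x|^{-2\D}$ in the CFT. The inputs are as follows.

\emph{(i) Relative entropy on the light cone} \cite{CTT1,CTT2,CTT3}. Write the future light cone of the origin as $x=\rho\,(1,\vec n)$. A cut is a surface $\rho=\gamma(\vec n)$, and the sphere of radius $R$ is the cut $\gamma=R$. Identify the operators of the two theories on the cone. In the range \eqref{window}, the perturbed vacuum then defines a Lorentz invariant state $\omega$ on the CFT algebra of the causal domain of each cut. Its relative entropy $D[\gamma]$ with respect to the CFT vacuum $\omega_0$ is finite and increases with $\gamma$. It obeys
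\begin{align}\label{ssa}
D[\max(\gamma,\gamma')]+D[\min(\gamma,\gamma')]\ge D[\gamma]+D[\gamma']\ ,
\end{align}
and for spheres
\begin{align}\label{rel}
D(R)=-\delta S(R)\ ,\qquad D(0^+)=0\ ,\qquad RD''\ge(d-3)D'\ .
\end{align}
A change of regulator can shift $\delta S$ by a multiple of the area. We fix this freedom by \eqref{rel}, as the Ryu--Takayanagi formula does. For the free scalar this drops the first term of \eqref{freeS}. The function $\CG$ is unaffected.

\emph{(ii) Short-distance expansion} (see \cite{GM} and section 2.2 of \cite{CTT1}). Correlators tend to those of the CFT at short distances. Inside the cone, a field $\tilde\CO_*$ of the perturbed theory is related to the CFT field $\CO_*$ by the interaction picture,
\begin{align}\label{IP}
\tilde\CO_*(x)=\CO_*(x)-i\lambda\int_{0\prec y\prec x}d^dy\,[\CO_*(x),\CO(y)]+\cdots\ .
\end{align}
The integration region is bounded. This is therefore an expansion in $t$, up to logarithms, with no infrared divergences.

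\emph{(iii) No operators on a null surface} \cite{BCFM,CTT2}. In a CFT with $d>2$ and no free fields, only multiples of the identity are localized on a proper angular part of the light cone. The precise form is given in appendix \ref{app:area}. We use this input only to pass from $\delta S$ to $\CG$.

\paragraph{The upper bound.}
For $d>2$, \eqref{rel} says that $D$ is a convex function of $R^{d-2}$ vanishing at the origin. So $D/R^{d-2}$ is non-decreasing, and
\begin{align}\label{sdef}
s=\lim_{R\to0}D(R)/R^{d-2}
\end{align}
is finite. Since $R^{d-2}\propto|t|^{\kappa_-}$, this is the right inequality in \eqref{main}. For $d=2$ it is trivial, and $s=0$.

We have $\kappa_->1$ exactly when $\D>2$, so the entropy is then stationary. By convexity the derivative of $D$ with respect to $R^{d-2}$ also tends to $s$. Hence $dS/dt\to0$ for $\D>2$. It also follows that $\CG=o(R^{d-2})$, so that $\CG$ is stationary even at $\D=2$.

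\paragraph{A bound from one- and two-point functions.}
Represent $\omega$ by a vector $\Psi$, and let $\CR$ be the relative modular operator, so that $\|\CR^{1/2}Z\Psi\|^2=\omega_0(ZZ^\dagger)$ for $Z$ in the algebra. Araki's definition \cite{Araki} reads
\begin{align}\label{Iu}
D=-\langle\Psi|\log\CR|\Psi\rangle=\int_0^\infty du\,I(u)\ ,\qquad I(u)=\langle\Psi|(\CR+u)^{-1}|\Psi\rangle-\frac1{1+u}\ .
\end{align}
Completing the square gives
\begin{align}
\langle\Psi|(\CR+u)^{-1}|\Psi\rangle=\sup_Z\left[2\,{\rm Re}\,\omega(Z)-\omega_0(ZZ^\dagger)-u\,\omega(Z^\dagger Z)\right]\ ,
\end{align}
which is the basis of Kosaki's variational formula \cite{Kosaki}. Put $Z=(1+u)^{-1}+zY$ and maximize over the complex number $z$:
\begin{align}\label{var}
I(u)=\frac1{(1+u)^2}\,\sup_Y\frac{|\omega(Y)-\omega_0(Y)|^2}{\omega_0(YY^\dagger)+u\,\omega(Y^\dagger Y)}\ .
\end{align}
Smeared fields are admissible trial operators, since we may truncate the spectrum of $|Y|$ and then remove the cutoff.

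Let $\CO_*$ be a real scalar primary of dimension $\D_*$. Suppose that on the axis of the diamond, at time $0<T<2R$,
\begin{align}\label{profile}
R^{\D_*}\,\omega(\CO_*(T))=\epsilon(R)\left[\,p(T/R)+o(1)\right]\ ,
\end{align}
where $p$ is a non-zero function. Take $Y$ to be $R^{\D_*}\CO_*$ smeared along the axis with a fixed test function of $T/R$. Then $\omega_0(Y)=0$, and by (ii) the denominator of \eqref{var} tends to its CFT value. Thus $\liminf I(u)/\epsilon^2>0$ for each $u$. Because $I\ge0$, Fatou's lemma applies to \eqref{Iu} and gives
\begin{align}\label{lower}
\liminf_{R\to0}\frac{D(R)}{\epsilon(R)^2}>0\ .
\end{align}
No uniformity in $u$ is needed, and no higher correlator enters. For $p=1$ the optimization over test functions is carried out in appendix \ref{app:axis}, with the result
\begin{align}\label{sharp}
\liminf_{R\to0}\frac{D(R)}{\epsilon(R)^2}\ge c(\D_*)\ ,\qquad c(\D_*)=\frac{\sqrt\pi\,\Gamma(\D_*+1)}{4\,\Gamma(\D_*+\frac32)}\ .
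\end{align}

It remains to find $\epsilon$. The expectation value of the left side of \eqref{IP} is the constant condensate $\langle\CO_*\rangle$. The correction on the right is $R^{-\D_*}O(t)$, up to a logarithm. If $\D_*<d-\D$, then $t\ll R^{\D_*}$ and the condensate dominates. Therefore
\begin{align}\label{cond}
-\delta S\ge\left[c(\D_*)+o(1)\right]\langle\CO_*\rangle^2R^{2\D_*}\qquad\text{for every $\CO_*$ with }\D_*<d-\D\ .
\end{align}
The constant is the one found perturbatively in \cite{CGM,Speranza,SU,BIL}. We see that nothing omitted from those calculations can cancel it.

For $\CO_*=\CO$ the first correction in \eqref{IP} is evaluated in appendix \ref{app:axis}:
\begin{align}\label{resp}
\omega(\CO(T))=\langle\CO\rangle+\lambda\left[\zeta+o(1)\right]T^{d-2\D}\ ,\qquad \zeta=\frac{2\pi^{d/2}\,\Gamma(\frac d2)}{(d-2\D)\,\Gamma(\D)\,\Gamma(d-\D)}\ .
\end{align}
For $\D>d/2$ the second term dominates and $\zeta\neq0$. Then \eqref{lower} holds with $\epsilon=t$, which is the left inequality in \eqref{main}.

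For $\D=d/2$ the pole of $\zeta$ becomes a logarithm, $\omega(\CO(T))=\lambda\,{\rm Vol}(S^{d-1})\log T+O(1)$. Then \eqref{sharp} gives
\begin{align}\label{log}
-\delta S\ge\left[c(d/2)+o(1)\right]{\rm Vol}(S^{d-1})^2\,t^2\log^2(\mu R)\ ,\qquad\mu=|\lambda|^{2/d}\ .
\end{align}

\paragraph{The condensate cannot vanish.}
For $\D<d/2$ we use \eqref{cond} with $\CO_*=\CO$, and we must show that $\langle\CO\rangle\ne0$. In this range the perturbation needs no counterterms. The ground state energy density, measured from that of the CFT, is then finite and scales as
\begin{align}\label{scal}
\CE(\lambda)=\CE_\pm|\lambda|^{d/(d-\D)}\ ,
\end{align}
with one constant for each sign of $\lambda$.

Consider the trial state $\prod_je^{i\eta\CO(f_j)}|0\rangle$. Here the $f_j$ are copies of one real test function, placed in mutually spacelike diamonds on a spatial lattice. By locality the energy is a sum over the diamonds. The CFT Hamiltonian contributes $O(\eta^2)$ for each, and the perturbation contributes
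\begin{align}
i\eta\lambda\int d^{d-1}x\,\langle0|[\CO(0,\vec x),\CO(f)]|0\rangle+O(\eta^2)\ .
\end{align}
As a function of time, the spatially integrated commutator is the Fourier transform of the spectral function ${\rm sgn}(p^0)|p^0|^{2\D-d}$, times a non-zero constant. So the linear term is non-zero for a suitable $f$. A small $\eta$ of the right sign gives negative energy, and hence $\CE(\lambda)<0$.

Any ground state at coupling $\lambda$ is a trial state at $\lambda'$, so $\CE(\lambda')\le\CE(\lambda)+(\lambda'-\lambda)\langle\CO\rangle$. Since \eqref{scal} is differentiable at $\lambda\neq0$, every ground state has
\begin{align}
\langle\CO\rangle=\CE'(\lambda)=\frac d{d-\D}\,\frac{\CE(\lambda)}\lambda\neq0\ .
\end{align}
Then \eqref{cond} becomes
\begin{align}
-\delta S\ge\left[c(\D)+o(1)\right]\Big(\frac{d\,\CE_\pm}{d-\D}\Big)^2\,|t|^{2\D/(d-\D)}\ .
\end{align}
This completes the derivation of \eqref{main}. The exponent is less than two, and it is at most one when $\D\le d/3$.

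\paragraph{The renormalized entropy.}
By \eqref{rel}, $-\CG=R^{d-1}(D/R^{d-2})'$ is non-negative and non-decreasing, and
\begin{align}\label{DG}
D(R)=sR^{d-2}+R^{d-2}\int_0^Rdr\,r^{1-d}\,|\CG(r)|\ .
\end{align}
The lower bounds would say nothing about $\CG$ if they were satisfied by the area term alone. In appendix \ref{app:area} we show that $s=0$ whenever (iii) holds.

If $s=0$, \eqref{DG} gives $|\CG(R)|\le{\rm const}\cdot D(2R)$. Conversely, for $q>d-2$, it shows that $\CG=O(R^q)$ implies $D=O(R^q)$, and likewise with $o$ in place of $O$. So $\CG$ and $\delta S$ vanish with the same exponent. In particular, $\CG$ is not stationary if some operator with $2\D_*\le d-\D$ condenses.

\paragraph{Examples.}
The inequality \eqref{cond} applies to all light condensates, and not only to that of $\CO$. This is why the conjecture fails. In a pure vacuum of an ordered phase, $\CO$ is the energy operator and $\CO_*$ is the order parameter. The exponent $\kappa$ in $\delta S\sim|t|^\kappa$ then lies between $\kappa_-$ and $2\D_*/(d-\D)$. With the three-dimensional operator dimensions of \cite{KPSV} we obtain
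\begin{center}
\begin{tabular}{l|c|c|c|c}
ordered phase & $\D$ & $\D_*$ & conjectured $\kappa$ & actual $\kappa$\\ \hline
Ising, $d=2$ & $1$ & $1/8$ & $2$, with $\log^2$ & $\kappa\le1/4$\\
Ising, $d=3$ & $1.413$ & $0.518$ & $1.78$ & $0.62<\kappa<0.66$\\
$O(2)$, $d=3$ & $1.51$ & $0.519$ & $2$ & $0.66<\kappa<0.71$
\end{tabular}
\end{center}
The first two rows belong to the second sector of \cite{N}, and the last row to the first sector. None of them is stationary, either for $S$ or for $c_E$ and $\CF$. In three dimensions the two bounds are the critical exponents $\nu$ and $2\beta=\nu(1+\eta)$, so they nearly coincide.

The constant in \eqref{sharp} is saturated by free fields. For the scalar of section \ref{sec:free}, the normalized operator is $\CO=4\pi\phi^2/\sqrt2$, with $\langle\CO\rangle^2=m^2/2$. Since $c(1)=1/3$, the right side of \eqref{cond} is $(mR)^2/6$, as in \eqref{freeS}. For a two-dimensional Dirac fermion $\lambda^2=m^2/2\pi^2$, and \eqref{log} gives $\frac16(m\ell)^2\log^2(m\ell)$ with $\ell=2R$. This is the known leading term \cite{CFH,CHrev}.

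\section{Holographic flows with a second condensate}\label{sec:holo}

We now show that every exponent allowed by \eqref{main}, apart from the lower endpoint, occurs. Let $\D\ne d/2$ and put $a=\min(\D,d-\D)$. By \eqref{window} we can choose any $b$ with
\begin{align}\label{brange}
\frac{d-2}2<b<a\ .
\end{align}
Consider two bulk scalars $\Phi=(\varphi,\chi)$ with action
\begin{align}
I=\frac1{16\pi G_N}\int d^{d+1}x\sqrt{-g}\left[{\rm R}-(d-1)(\partial\Phi)^2-V\right]\ ,\qquad V=(d-1)\left(|\nabla W|^2-dW^2\right)\ .
\end{align}
A domain wall $ds^2=d\xi^2+e^{2A(\xi)}dx^2$ obeys
\begin{align}\label{eom}
A''=-|\Phi'|^2\ ,\qquad d\,(A'^2-W^2)=|\Phi'|^2-|\nabla W|^2\ .
\end{align}
The gradient flows $A'=W$, $\Phi'=-\nabla W$ solve all the field equations.

Near the origin, let $V$ be the polynomial generated by $W_0=1+\frac a2\varphi^2+\frac b2\chi^2$. As $\xi\to\infty$ we normalize $A-\xi\to0$, and $\varphi\simeq\varphi_0e^{-a\xi}$, $\chi\simeq\chi_0e^{-b\xi}$. The field $\varphi$ is dual to $\CO$. We use the alternative quantization \cite{KW} for $\chi$, so that it is dual to an operator $\CO_*$ of dimension $b$ with $\langle\CO_*\rangle\propto\chi_0$.

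The same $V$ is also generated by superpotentials $W=W_0-U+\cdots$. Here $U$ is an arbitrary function of weight $d$ when $\varphi$ and $\chi$ are given weights $a$ and $b$, and the dots have higher weight (see section 3.1.2 of \cite{NPS}). We choose
\begin{align}
U=|\varphi|^{d/a}\,q\big(\chi/|\varphi|^{b/a}\big)\ .
\end{align}
The function $q(y)$ is smooth and positive, has a unique minimum at $y=1$, and equals $|y|^{d/b}$ for large $|y|$. The last condition makes $U$ smooth away from the origin.

Outside a small neighborhood of the origin, we continue $W$ as a Morse function on a flat torus, with $W\ge1$. The resulting $V$ is smooth everywhere. Every gradient line ends at a critical point, so every gradient flow is regular and ends in an AdS region.

To identify the vacuum, we adapt the energy bounds of designer gravity \cite{FHR}. The renormalized on-shell action density of any regular domain wall is $\frac{d-1}{8\pi G_N}\tilde U$, where
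\begin{align}
\tilde U=-\lim_{\xi\to\infty}e^{dA}(A'-W_0)\ .
\end{align}
Equations \eqref{eom} imply $A'\ge1$ and
\begin{align}
\frac d{d\xi}\left[e^{dA}\,\frac{A'^2-W^2}{A'}\right]=-e^{dA}\left|\nabla W+\frac W{A'}\,\Phi'\right|^2\ .
\end{align}
The bracket vanishes in the infrared and tends to $2[U(\varphi_0,\chi_0)-\tilde U]$ in the ultraviolet. Hence $\tilde U\ge U(\varphi_0,\chi_0)$, with equality only for the gradient flow. So $U$ is the effective potential, up to a positive factor.

There is no source for $\CO_*$, so we minimize over $\chi_0$ and find $\chi_0=|\varphi_0|^{b/a}$. For $\D>d/2$, $\varphi_0$ is proportional to $\lambda$. For $\D<d/2$, it is proportional to $\langle\CO\rangle$, and we minimize the sum of $q(1)|\varphi_0|^{d/\D}$ and a term proportional to $\lambda\varphi_0$. This gives $|\varphi_0|\propto|\lambda|^{\D/(d-\D)}$. In both cases the regular domain wall of lowest energy is unique, and
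\begin{align}
\chi_0\propto|\lambda|^{b/(d-\D)}\ .
\end{align}

With $z=e^{-A}$, the metric is $z^{-2}(dx^2+dz^2/f)$, where $f=W^2=1+b\chi_0^2z^{2b}+\cdots$ because $b<a$. To first order in $f-1$, the Ryu--Takayanagi area \cite{RT} changes by its variation on the hemisphere \cite{LM,N}:
\begin{align}
\delta S&=-\frac{{\rm Vol}(S^{d-2})}{8G_NR}\int_0^Rdz\,\frac{(R^2-z^2)^{\frac{d-1}2}}{z^{d-1}}\,(f-1)+\cdots\nonumber\\
&=-\frac{{\rm Vol}(S^{d-2})}{16G_N}\,\frac{\Gamma(\frac{d+1}2)\,\Gamma(b+1-\frac d2)}{\Gamma(b+\frac32)}\,b\,\chi_0^2\,R^{2b}+\cdots\ .\label{holoS}
\end{align}
Thus $\delta S\propto|t|^{2b/(d-\D)}$, and $\CG$ has the same exponent. As $b$ runs over \eqref{brange}, the exponent covers $(\kappa_-,\kappa_+)$. Moving the minimum of $q$ to $y=0$ sets $\chi=0$ and gives $\kappa_+$, which is the case studied in \cite{N}.

For $d/3<\D<2$ we have $\kappa_-<1<\kappa_+$, so both stationary and non-stationary flows exist. For $\D>d/2$ all the flows with $\chi_0\neq0$ have exponent less than two, so they are not perturbative. This establishes the remaining statements of the introduction.

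Finally we compare \eqref{holoS} with the general bound. The boundary two-point function of a canonically normalized bulk scalar has coefficient $\Gamma(b)/[2\pi^{d/2}\Gamma(b+1-\frac d2)]$. The unit normalized condensate is therefore
\begin{align}
\langle\CO_*\rangle^2=\frac{d-1}{8\pi G_N}\,\frac{2\pi^{d/2}\,\Gamma(b+1-\frac d2)}{\Gamma(b)}\,\chi_0^2\ .
\end{align}
Then \eqref{holoS} reads $\delta S=-c(b)\langle\CO_*\rangle^2R^{2b}+\cdots$, and \eqref{cond} is saturated.

\appendix

\section{Operators on the axis of the diamond}\label{app:axis}

Set $R=1$ and parametrize the axis by $T=1+\tanh\pi\tau$. For a scalar primary of dimension $\D_*$, define $\CO_*[\tau]=\cosh^{-2\D_*}(\pi\tau)\,\CO_*(T)$. Its vacuum two-point function depends only on the difference of the arguments:
\begin{align}
\omega_0\big(\CO_*[\tau]\,\CO_*[0]\big)=\left[-\sinh^2\pi(\tau-i0)\right]^{-\D_*}\ .
\end{align}
Shifting the contour by $-i/2$ shows that its Fourier transform is $e^{k/2}h(k)$, where
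\begin{align}
h(k)=\int d\tau\,\frac{e^{ik\tau}}{\cosh^{2\D_*}\pi\tau}=\frac{2^{2\D_*-1}}{\pi\,\Gamma(2\D_*)}\left|\Gamma\Big(\D_*+\frac{ik}{2\pi}\Big)\right|^2>0\ .
\end{align}
For $Y=\int d\tau\,g(\tau)\,\CO_*[\tau]$ and $\hat g(k)=\int d\tau\,e^{ik\tau}g(\tau)$, we have
\begin{align}
\omega_0(Y^\dagger Y)=\int\frac{dk}{2\pi}\,h\,|\hat g|^2e^{k/2}\ ,\qquad\omega_0(YY^\dagger)=\int\frac{dk}{2\pi}\,h\,|\hat g|^2e^{-k/2}\ .
\end{align}
A constant one-point function $\epsilon$ gives $\omega(Y)=\epsilon\int\frac{dk}{2\pi}\,h\,\hat g$.

By the Cauchy--Schwarz inequality, the limiting quotient in \eqref{var} is largest for $\hat g=(e^{-k/2}+ue^{k/2})^{-1}$. This is a Schwartz function, and the weights $he^{\pm k/2}$ are polynomially bounded. It can therefore be approximated by compactly supported $g$, and
\begin{align}
\liminf_{R\to0}\frac{I(u)}{\epsilon^2}\ge\frac1{(1+u)^2}\int\frac{dk}{2\pi}\,\frac{h(k)}{e^{-k/2}+ue^{k/2}}\ .
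\end{align}
Now use $\int_0^\infty du\,(1+u)^{-2}(x+u)^{-1}=(x-1-\log x)/(x-1)^2$ with $x=e^{-k}$. Since $h$ is even, only the part even in $k$ contributes, and the integral over $u$ equals
\begin{align}
\int\frac{dk}{2\pi}\,h(k)\,\frac k{4\sinh(k/2)}=\frac\pi4\int\frac{d\tau}{\cosh^{2\D_*+2}\pi\tau}=c(\D_*)\ .
\end{align}
With Fatou's lemma this gives \eqref{sharp}.

To derive \eqref{resp}, we evaluate the commutator in \eqref{IP} in the CFT vacuum, which is correct to leading order. If $y$ precedes $x$ by a proper time $\sigma$, then $i\,\omega_0([\CO(x),\CO(y)])=2\sin(\pi\D)\,\sigma^{-2\D}$. The convolution formula for Riesz kernels \cite{Riesz} gives, for $x=(T,\vec0)$,
\begin{align}
\int_{0\prec y\prec x}d^dy\,\sigma^{-2\D}=\frac{\pi^{\frac d2-1}\,\Gamma(\frac d2)\,\Gamma(1-\D)}{(d-2\D)\,\Gamma(d-\D)}\,T^{d-2\D}\ .
\end{align}
For $\D\ge1$ this is understood by analytic continuation. The continuation implements the $i0$ prescription and, for $\D>d/2$, removes the power divergence that is absorbed in the definition of $\tilde\CO$. Multiplying by $2\sin\pi\D$ gives $\zeta$.

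\section{Absence of the area term}\label{app:area}

Let $d>2$, and work inside the sphere of radius one. Let $\CN_\delta$ be the algebra of the cut that equals $1$ on the northern hemisphere of $S^{d-2}$ and $\delta$ on the southern one. As $\delta\to0$, its causal domain shrinks to a part of the null cone. Input (iii) is the statement
\begin{align}\label{trivial}
\bigcap_{\delta>0}\CN_\delta=\mathbb C\,1\ .
\end{align}
Let $D_\delta$ be the relative entropy on $\CN_\delta$. We show first that $D_\delta\to0$, and then that $D_\delta$ is bounded below by a fixed positive multiple of $s$. Together these give $s=0$.

The norm of $\omega-\omega_0$ on $\CN_\delta$ tends to zero. Otherwise there would be operators $Z_\delta\in\CN_\delta$ of norm at most one with $|\omega(Z_\delta)-\omega_0(Z_\delta)|$ bounded away from zero. A weak limit point would lie in the intersection and still distinguish the two states, contradicting \eqref{trivial}.

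Represent the two states on $\CN_\delta$ by vectors $\Psi$ and $\Omega$ in the natural cone. Then $\CR^{1/2}\Psi=\Omega$ and $\|\Psi-\Omega\|^2\le\|\omega-\omega_0\|$ \cite{BR}. Using $\langle\Psi|\CR|\Psi\rangle=1$ and $(\sqrt x+1)^2\le(x+u)(1+1/u)$, we find
\begin{align}
I(u)=\Big\langle\Psi\Big|\frac{(\CR-1)^2}{(1+u)^2(\CR+u)}\Big|\Psi\Big\rangle\le\frac{\|\Psi-\Omega\|^2}{u(1+u)}\ \longrightarrow\ 0\ .
\end{align}
By \eqref{var}, $I(u)$ is bounded by its value on the algebra of the whole sphere, which is integrable. Dominated convergence gives $D_\delta\to0$.

For the lower bound, fix a small $\theta$. Choose $N$ directions $\vec n_i$ within an angle $\pi/4$ of the north pole, with $|\vec n_i-\vec n_j|\ge16\theta$. We can have $N\ge C\theta^{2-d}$, with $C>0$ independent of $\theta$. Put $w_i=|\vec n-\vec n_i|/2$ and
\begin{align}
\gamma_i=\frac{\theta^2}{\theta^2+(1-\theta^2)w_i^2}\ ,\qquad\gamma_i'=\frac{2\theta^2}{16\theta^2+(1-16\theta^2)w_i^2}\ .
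\end{align}
These cuts are spheres of proper radii $\theta$ and $\theta/2$, boosted toward $\vec n_i$ with rapidities $-\log\theta$ and $-\log4\theta$. By Lorentz invariance, $D[\gamma_i]=D(\theta)$ and $D[\gamma_i']=D(\theta/2)$.

For $j\ne i$ we have $\min(\gamma_i,\gamma_j)\le\gamma_i'$. Indeed, if $w_i\ge4\theta$, then $\gamma_i\le\gamma_i'$ directly. If $w_i<4\theta$, then $w_j\ge4\theta$, and so $\gamma_j\le\theta^2/w_j^2\le1/16\le\gamma_i'$.

Add the cuts $\gamma_i$ one at a time. By \eqref{ssa} and monotonicity, each raises the relative entropy by at least $D(\theta)-D(\theta/2)$. Since $D/R^{d-2}$ is non-decreasing from its limit $s$,
\begin{align}
D[\max_i\gamma_i]\ge N\left[D(\theta)-D(\theta/2)\right]\ge C\,(1-2^{2-d})\,s\ .
\end{align}
Finally, $\gamma_i\le1$ everywhere. On the southern hemisphere $w_i\ge\sin(\pi/8)>1/3$, so $\gamma_i\le9\theta^2$ there. The left side is therefore at most $D_\delta$ with $\delta=9\theta^2$. Letting $\theta\to0$ gives $s=0$.

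\end{document}
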